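\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\bsi}{\boldsymbol\sigma}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\ba}{\mathbf a}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\Es}{\mathcal E^{\boldsymbol\sigma}}
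\newcommand{\Ws}{\mathcal W^{\boldsymbol\sigma}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Solvability criteria for condensers with intersecting plates]{Solvability criteria for constrained minimum Riesz energy problems on a condenser with intersecting plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the constrained minimum $\alpha$-Riesz energy problem with an external field for a condenser in $\R^n$, $n\ge3$, whose oppositely charged plates may touch. Dragnev, Fuglede, Hardin, Saff and Zorii stated that the problem is solvable if these plates touch in at most one point and the constraint has finite mass. For the Deny--Schwartz energy and every $\alpha\in(0,n)$, we remove the first hypothesis and replace the second by a necessary and sufficient condition. For the standard energy the statement fails, even for two tangent spheres, and we give necessary and sufficient conditions in its place. When $\alpha\le2$ they amount to separating the plates by the potential of a measure of finite energy, outside a set where the constraint has finite mass and energy. This criterion does not extend to any $\alpha>2$.
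\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the existence of minimizers in weighted energy problems for the Riesz kernel $\kappa(x,y)=|x-y|^{\alpha-n}$, $0<\alpha<n$, on $\R^n$, $n\ge3$. The charges sit on a \emph{generalized condenser}: finitely many plates $A_i$ with signs $s_i=\pm1$, such that the union $A^+$ of the positive plates meets the union $A^-$ of the negative ones in a set of zero capacity. One minimizes
\[
\sum_{i,j}s_is_j\iint\kappa\,d\mu^i\,d\mu^j+2\sum_i\int f_i\,d\mu^i
\]
over positive measures $\mu^i$ of finite energy that are dominated by given constraints $\sigma^i$ on $A_i$ and normalized by $\int g_i\,d\mu^i=a_i$.

The main theorem of Dragnev, Fuglede, Hardin, Saff and Zorii \cite[Theorem~7.1]{DFHSZ} asserts that, for closed plates, a minimizer exists for all $(a_i)$ and for two natural classes of fields $(f_i)$, provided that
\begin{itemize}
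\item[(H1)] the closures of $A^+$ and $A^-$ in $\R^n\cup\{\infty\}$ have at most one common point;
\item[(H2)] $\int g_i\,d\sigma^i<\infty$ for all $i$.
\end{itemize}
We drop both hypotheses and ask exactly when the conclusion holds. Finite energy may be required of each $\mu^i$, as in \cite{DFHSZ} (\emph{standard} energy), or only of the distribution $\sum s_i\mu^i$ (\emph{weak}, or Deny--Schwartz, energy). The two infima always coincide (Theorem~\ref{nogap}), but they are attained under different conditions.

For the weak energy and every $\alpha\in(0,n)$, no hypothesis on the contact of the plates is needed. A minimizer exists for all data if and only if
\begin{equation}\label{T}
\sum_i\int(g_i-s_iu)^+\,d\sigma^i<\infty\quad\text{for some }u\in\dot H^{\alpha/2}(\R^n)
\end{equation}
(Theorem~\ref{weak}). Hypothesis (H2) is the case $u=0$.

For the standard energy, (H1) and (H2) do not suffice. Indeed, \cite[Theorem~7.1]{DFHSZ} is false as stated, already for two tangent spheres in $\R^3$ or $\R^4$, the Newtonian kernel and no field (Example~\ref{spheres}). The same example contradicts the completeness theorems \cite[Theorems~7.3, 7.4]{DFHSZ} on which its proof rests. We prove the following instead.
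\begin{itemize}
\item For every $\alpha$, one a priori inequality is equivalent both to completeness and to solvability for all fields of finite weak energy (Theorem~\ref{complete}).
\item For $\alpha\le2$ and the fields of \cite{DFHSZ}, the problem is solvable for all data if and only if there is a signed measure $\nu$ of finite standard energy, with potential $U^\nu$, such that each $\sigma^i$ has finite energy and finite $g_i$-mass on $\{s_iU^\nu<g_i\}$ (Theorem~\ref{main}).
\item For $\alpha\le2$ and compact plates, the problem is solvable for every constraint if and only if $\pm U^\nu\ge1$ quasi everywhere on $A^\pm$ for some such $\nu$ (Theorem~\ref{compact}). This is the exact substitute for (H1).
\end{itemize}
The last two criteria fail for every $\alpha>2$ (Theorem~\ref{sharp}). In that range, for fields of finite standard energy, we obtain only an implicit exact criterion, Theorem~\ref{main}(iv).

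Constrained problems for separated plates were studied in \cite{Z10}. Sufficient conditions for touching plates and general kernels are given in \cite{FZ17,Z19a}. The closest later work is \cite{DFHSZ2,FZ18,FZ19,FZ20,Z19}, where $\alpha\le2$ and the negative plate is the complement of a domain, so that the problem reduces to one for a Green kernel. Those papers introduced weak energy into condenser problems, and showed that a minimizer of weak energy can have infinite standard energy \cite[Example~10.1]{FZ20}. Their criteria concern a fixed normalization and are not contained in ours. We use no Green kernel, and allow arbitrary Borel plates and all orders $\alpha$. We also answer a density question left open in \cite{Z19} (Remark~\ref{question}).

\begin{remark}
The framework of resultants and the parallelogram argument are taken from \cite{Z10,DFHSZ}. For integer $\alpha/2$, Lemmas~\ref{trunc} and~\ref{BB} are versions of Hedberg's truncation \cite[Section~3.4]{AH} and of a theorem of Brezis and Browder \cite{BB}; see \cite{G} for fractional orders under additional hypotheses. We prove them for all orders. The criterion in Theorem~\ref{main} is an analogue of Mokobodzki's condition for two obstacles (see \cite{K}), and Lemma~\ref{kato} is an inequality of Kato and Lewy--Stampacchia type (see \cite{GM}).
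\end{remark}

\section{Preliminaries}

Measures are Radon measures on $\R^n$. We write $\langle u,\mu\rangle:=\int u\,d\mu$, and denote by $S(\mu)$, $U^\mu$ and $\kappa(\mu,\nu)$ the support, the potential and the mutual energy. Let $\E$ be the space of signed measures with $\kappa(|\mu|,|\mu|)<\infty$ and $\E^+$ its positive cone. Put $\|\mu\|:=\kappa(\mu,\mu)^{1/2}$ and $\|\mu\|_*:=\|\,|\mu|\,\|$. The Riesz capacity is denoted by $c(\cdot)$, and `q.e.' refers to it. A measure is \emph{$c$-absolutely continuous} if it charges no Borel set of zero capacity.

The completion $\HH$ of $\E$ is Deny's Hilbert space of distributions of finite energy; we keep the notation $\kappa(\cdot,\cdot)$, $\|\cdot\|$ in it. The map $T\mapsto U^T$ extends to an isometry of $\HH$ onto the space $\D:=\dot H^{\alpha/2}(\R^n)$, suitably normed. Elements of $\D$ are always taken quasicontinuous, and so are determined q.e. Put $\beta:=\alpha/2$ and $\kappa_\beta(x):=|x|^{\beta-n}$. We use the following standard facts \cite{D,L,AH,FOT}; for the last sentence of (P3) see \cite[Proposition~4.1]{G} and its proof.
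\begin{itemize}
\item[(P1)] $\kappa(T,\nu)=\langle U^T,\nu\rangle$ for $T\in\HH$, $\nu\in\E$. The space $C_0^\infty$ is dense in $\D$. Each $\varphi\in C_0^\infty$ equals $U^\nu$ for some $\nu\in\E$, and then $\kappa(T,\nu)=T(\varphi)$.
\item[(P2)] The positive distributions in $\HH$ are the elements of $\E^+$. Energy is vaguely lower semicontinuous on positive measures.
\item[(P3)] $\D$ consists of the functions $\kappa_\beta*h$, $h\in L^2$, with norm proportional to $\|h\|_2$. These integrals converge absolutely q.e.\ and are quasicontinuous. We have $\D\subset L^{2n/(n-\alpha)}$, and a convergent sequence in $\D$ has a subsequence converging q.e. Multiplication by $\chi\in C_0^\infty$ is bounded on $\D$, with a norm that is unchanged when $\chi$ is dilated.
\item[(P4)] If $\alpha\le2$, normal contractions do not increase the norm in $\D$, and $(u,v)_\D\le0$ whenever $u,v\ge0$ and $uv=0$.
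\item[(P5)] A positive $c$-absolutely continuous measure is the increasing limit of traces on compact sets that belong to $\E^+$.
\end{itemize}

Fix a smooth $\phi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\begin{lemma}\label{trunc}
Let $h\in L^2$, $u=\kappa_\beta*h$ and $v=\kappa_\beta*|h|$. Then $u\,\phi(v/N)\in\D$ for all $N>0$, with norm at most $C\|h\|_2$, where $C$ is independent of $N$.
\end{lemma}

\begin{proof}
Assume $h\ne0$ and let $m:=\lfloor\beta\rfloor+1$. For a function $w$ accompanied by a family $(w_t)_{t>0}$, put
\[
Q(w):=\int_0^\infty\bigl(\|w-w_t\|_2^2+t^{2m}\|\nabla^mw_t\|_2^2\bigr)\,t^{-2\beta-1}\,dt.
\]
For $\xi\ne0$ we have $\min(1,t|\xi|)^m|\hat w|\le|\hat w-\hat w_t|+(t|\xi|)^m|\hat w_t|$. Squaring and integrating gives $\int|\xi|^{2\beta}|\hat w|^2\le CQ(w)$. Hence, if $w\in L^{2n/(n-\alpha)}$ and $Q(w)<\infty$, then $w\in\D$ and $\|w\|_\D^2\le CQ(w)$.

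Choose a smooth $K>0$ that equals $\kappa_\beta$ outside the unit ball and satisfies $\int(\kappa_\beta-K)\,dx=0$. Put $K_t(x):=t^{\beta-n}K(x/t)$, $u_t:=K_t*h$ and $v_t:=K_t*|h|$, so that $|u_t|\le v_t$. The functions $\kappa_\beta-K$ and $\nabla^mK$ have mean zero, are integrable against $1+|x|^\varepsilon$, and are H\"older continuous in $L^1$. Their Fourier transforms are therefore $O(\min(|\xi|,|\xi|^{-1})^\varepsilon)$ for some $\varepsilon>0$, and Plancherel's theorem gives $Q(u)+Q(v)\le C\|h\|_2^2$.

Let $F(a,b):=a\phi(b/N)$, $w:=F(u,v)$ and $w_t:=F(u_t,v_t)$. On the convex cone $|a|\le b$ we have $|\nabla^lF|\le C_lb^{1-l}$ for $l\ge1$, uniformly in $N$. Thus $w-w_t$, and the terms of $\nabla^mw_t$ that involve first derivatives of $F$, contribute at most $C(Q(u)+Q(v))$ to $Q(w)$. To treat the other terms, put
\[
P_j(x,t):=\int t^j(t+|x-y|)^{\beta-n-j}|h(y)|\,dy,\quad j\ge0.
\]
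Then $v_t\asymp P_0$, and $t^j(|\nabla^ju_t|+|\nabla^jv_t|)\le CP_j$ for integers $j\le m$. So each remaining term of $t^{m-\beta}\nabla^mw_t$ is bounded by a multiple of
\[
Y:=t^{-\beta}P_0^{1-l}P_{j_1}\cdots P_{j_l},\qquad 1\le j_r\le m-1,\quad j_1+\dots+j_l=m.
\]
Fix $p\in(\beta,m)$. We have $P_p\le Ct^\beta Mh$, where $M$ is the Hardy--Littlewood maximal operator. For $j\le p$ we have $P_j\le P_0$ and, by H\"older's inequality, $P_j\le P_0^{1-j/p}P_p^{j/p}$. With $\delta:=t^\beta Mh/P_0$ this yields
\[
Y\le C\,Mh\,\min(\delta^{-1},\delta^{m/p-1}).
\]
Since $P_0$ decreases in $t$, we have $d\delta/\delta\ge\beta\,dt/t$ for fixed $x$. Hence $\int_0^\infty Y^2\,dt/t\le C(Mh)^2$, and the maximal theorem gives $Q(w)\le C\|h\|_2^2$.
\end{proof}

\begin{lemma}\label{BB}
Let $\omega\in\HH$ be a $c$-absolutely continuous signed measure, $T\in\HH$ and $u=U^T$. If $(u\omega)^+$ or $(u\omega)^-$ has finite total mass, then $u\in L^1(|\omega|)$ and $\langle u,\omega\rangle=\kappa(T,\omega)$.
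\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{trunc}, put $u_N:=\phi(|x|/N)\,\phi(v/N)\,u=U^{T_N}$. By that lemma and (P3), the $u_N$ are bounded in $\D$. They tend to $u$ q.e., so $T_N\to T$ weakly. Each $u_N$ is bounded and has compact support. Its mollifications converge to it in $\D$ and, along a subsequence, boundedly $|\omega|$-a.e. Therefore $\langle u_N,\omega\rangle=\kappa(T_N,\omega)\to\kappa(T,\omega)$. As $u_N$ lies between $0$ and $u$, Fatou's lemma shows that both parts of $u\omega$ are finite. Dominated convergence completes the proof.
\end{proof}

\section{Constrained weighted minimum energy problems}

\subsection{Statement of the problems}
Let $I$ be finite, and let $A_i$, $i\in I$, be Borel sets of positive capacity with signs $s_i$, such that $c(A^+\cap A^-)=0$. Nothing is assumed about their closures. Fix continuous functions $g_i:\R^n\to(0,\infty)$ and a \emph{constraint} $\bsi=(\sigma^i)$, where $\sigma^i$ is a positive measure carried by $A_i$. A measure of finite energy dominated by $\sigma^i$ is dominated by its $c$-absolutely continuous part. We may and do assume, therefore, that each $\sigma^i$ is $c$-absolutely continuous and nonzero.

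For $\mathbf0\le\bmu=(\mu^i)\le\bsi$ put $R\bmu:=\sum s_i\mu^i$ and $\langle\bg,\bmu\rangle:=\sum\langle g_i,\mu^i\rangle$. Note that $|R\bmu|=\sum\mu^i$. Define
\[
\Ws:=\{\mathbf0\le\bmu\le\bsi:\ R\bmu\in\HH\},\qquad
\Es:=\{\mathbf0\le\bmu\le\bsi:\ R\bmu\in\E\}.
\]
Thus $\bmu\in\Es$ means that every $\mu^i$ has finite energy. Both sets carry the vague topology and the \emph{strong} semimetric $\|R\bmu-R\bnu\|$. For $\ba\in(0,\infty)^I$, let $\Ws(\ba)$ and $\Es(\ba)$ be their subsets defined by $\langle g_i,\mu^i\rangle=a_i$, $i\in I$.

A \emph{field} $\bff$ has components $f_i=\psi_i+s_iU^\zeta$, where $\psi_i:\R^n\to[0,\infty]$ is a Borel function and $\zeta\in\HH$. It is \emph{standard} if $\zeta\in\E$. The fields of \cite{DFHSZ} are standard: Case~I there is $\zeta=0$ with lower semicontinuous $\psi_i$, and Case~II is $\bpsi=\mathbf0$, $\zeta\in\E$. The weighted energy of $\bmu\in\Ws$ is
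\[
G(\bmu):=\|R\bmu+\zeta\|^2-\|\zeta\|^2+2\langle\bpsi,\bmu\rangle .
\]
On $\Es$ this is the functional of the Introduction. We call $(\ba,\bff)$ \emph{admissible} if $G$ is finite somewhere on $\Es(\ba)$, and $\ba$ \emph{proper} if $0<a_i<\langle g_i,\sigma^i\rangle$ for all $i$. By (P5), the pair is admissible whenever $\ba$ is proper and the $\psi_i$ are finite q.e. For an admissible pair we consider two problems, the first of which is \cite[Problem~5.1]{DFHSZ}.

\begin{problem}\label{Pst}
Does $G$ attain its infimum over $\Es(\ba)$?
\end{problem}

\begin{problem}\label{Pw}
Does $G$ attain its infimum over $\Ws(\ba)$?
\end{problem}

\subsection{Auxiliary results}

\begin{lemma}\label{approx}
Let $\bmu\in\Ws$ and $\langle\bg,\bmu\rangle<\infty$. There are $\bmu_k\in\Es$ with $\bmu_k\le\bmu$, $R\bmu_k\to R\bmu$ in $\HH$, and $\langle\bg,\bmu-\bmu_k\rangle\to0$.
\end{lemma}

\begin{proof}
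Otherwise $(R\bmu,\langle\bg,\bmu\rangle)$ can be strictly separated in $\HH\times\R$ from the convex set of points $(R\bnu,\langle\bg,\bnu\rangle)$ with $\bnu\in\Es$, $\bnu\le\bmu$. By (P1) and (P5), this gives $u=U^T$ and $t\in\R$ such that
\[
\sum\bigl\langle(s_iu+tg_i)^+,\mu^i\bigr\rangle<\kappa(T,R\bmu)+t\langle\bg,\bmu\rangle.
\]
In particular $(s_iu)^+\in L^1(\mu^i)$. By Lemma~\ref{BB}, the right side equals $\sum\langle s_iu+tg_i,\mu^i\rangle$, which is absurd.
\end{proof}

In the rest of this section $(\ba,\bff)$ is admissible.

\begin{lemma}\label{room}
If $\bmu\in\Ws(\ba)$, $G(\bmu)<\infty$ and $\mu^i\notin\E$, then there is a nonzero $\tau^i\in\E^+$ with $\tau^i\le\sigma^i-\mu^i$ and $\langle g_i+\psi_i,\tau^i\rangle<\infty$.
\end{lemma}

\begin{proof}
If not, (P5) shows that $\mu^i=\sigma^i|_{\{\psi_i<\infty\}}$. Take $\bnu\in\Es(\ba)$ with $G(\bnu)<\infty$. Then $\nu^i\le\mu^i$, and both have $g_i$-mass $a_i$. So $\mu^i=\nu^i\in\E$, a contradiction.
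\end{proof}

\begin{theorem}\label{nogap}
Every $\bmu\in\Ws(\ba)$ with $G(\bmu)<\infty$ is the strong limit of measures $\bmu_k\in\Es(\ba)$ with $\limsup G(\bmu_k)\le G(\bmu)$. Hence the two problems have the same infimum. All solutions to Problem~\ref{Pw} have the same resultant $R\bla$. Problem~\ref{Pst} is solvable if and only if Problem~\ref{Pw} is solvable and $R\bla\in\E$; the two problems then have the same solutions.
\end{theorem}

\begin{proof}
Leave the components of finite energy unchanged, and apply Lemma~\ref{approx} to the vector measure formed by the others. Restore the masses $a_i$ by adding $t_k^i\tau^i$, where $\tau^i$ comes from Lemma~\ref{room} and $0\le t_k^i\to0$. This gives the required $\bmu_k$ for large $k$. If $G_0$ is the common infimum, convexity and the parallelogram identity yield
\begin{equation}\label{par}
\|R\bmu-R\bnu\|^2\le2G(\bmu)+2G(\bnu)-4G_0,\quad\bmu,\bnu\in\Ws(\ba).
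\end{equation}
The remaining assertions follow.
\end{proof}

\begin{remark}\label{question}
For $\alpha\le2$, Zorii \cite[Section~3]{Z19} asks whether the measures of finite standard energy with unit charge on each of two plates are dense among those of finite weak energy. The answer is yes. A measure $\omega$ of the latter kind belongs to $\HH$, with a proportional norm \cite[Theorem~4.2]{FZ19}. It is $c$-absolutely continuous, by the following well-known argument. Let $K$ be compact with $c(K)=0$, and take $\varphi_j,\chi\in C_0^\infty$ with $\varphi_j\ge1$ on $K$, $\|\varphi_j\|_\D\to0$ and $1_K\le\chi\le1$. Testing $\omega$ with $\chi\min(\varphi_j^+,1)$ gives $|\omega(K)|\le|\omega|(S(\chi)\setminus K)$, which can be made arbitrarily small. Now apply Theorem~\ref{nogap} with $\bsi=(2\omega^+,2\omega^-)$, $\bg=\mathbf1$ and $\bff=\mathbf0$.
\end{remark}

\begin{lemma}\label{EL}
Let $\bla\in\Ws(\ba)$, $G(\bla)<\infty$, and $W_i:=s_iU^{R\bla+\zeta}+\psi_i$.
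\begin{itemize}
\item[(a)] If $\bla$ solves Problem~\ref{Pw} and $\lambda^i\notin\E$, then $W_i\le w_ig_i$ $\lambda^i$-a.e.\ for some $w_i\in\R$.
\item[(b)] Suppose that for every $i$ there is $w_i\in\R$ with $W_i\le w_ig_i$ $\lambda^i$-a.e.\ and $W_i\ge w_ig_i$ $(\sigma^i-\lambda^i)$-a.e. Then $\bla$ solves Problem~\ref{Pw}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $\tau^i$ from Lemma~\ref{room} and put $w_i:=\langle W_i,\tau^i\rangle/\langle g_i,\tau^i\rangle$. Given $\rho\in\E^+$ with $\rho\le\lambda^i$, replace $\lambda^i$ by $\lambda^i+t(b\tau^i-\rho)$, where $b:=\langle g_i,\rho\rangle/\langle g_i,\tau^i\rangle$. For small $t>0$ we remain in $\Ws(\ba)$. Differentiating $G$ at $t=0$ gives $\langle W_i-w_ig_i,\rho\rangle\le0$, and (P5) applies.

(b) The function $(s_iU^{R\bla+\zeta})^+$ is $\lambda^i$-integrable. By Lemma~\ref{BB}, for $\bmu\in\Es(\ba)$ with $G(\bmu)<\infty$,
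\[
G(\bmu)-G(\bla)=\|R\bmu-R\bla\|^2+2\sum\langle W_i-w_ig_i,\mu^i-\lambda^i\rangle.
\]
This is nonnegative, since $(\mu^i-\lambda^i)^+\le\sigma^i-\lambda^i$ and $(\mu^i-\lambda^i)^-\le\lambda^i$. Now use the equality of the two infima.
\end{proof}

\section{On the solvability of Problem~\ref{Pw}}

\begin{theorem}\label{weak}
For every $\alpha\in(0,n)$ the following are equivalent.
\begin{itemize}
\item[(i)] Problem~\ref{Pw} is solvable for every admissible pair.
\item[(ii)] It is solvable for every proper $\ba$ and every field of Case~II.
\item[(iii)] There is $C$ such that $\langle\bg,\bmu\rangle\le C(1+\|R\bmu\|)$ for all $\bmu\in\Es$.
\item[(iv)] Condition \eqref{T} holds.
\end{itemize}
In that case the set of solutions is vaguely compact, and every minimizing sequence converges strongly to every solution. If $c(A_i\cap A_j)=0$ for all $i\ne j$, the solution is unique and the convergence is also vague.
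\end{theorem}

The main step is to show that \eqref{T} prevents any loss of mass.

\begin{lemma}\label{comp}
Assume \eqref{T}. Then the inequality in {\rm(iii)} holds on all of $\Ws$. Every sequence $\bmu_k\in\Ws$ with $\sup\|R\bmu_k\|<\infty$ has a vaguely convergent subsequence. If $\bmu_k\to\bmu$ vaguely for such a sequence, then $\bmu\in\Ws$, $R\bmu_k\to R\bmu$ weakly, $G(\bmu)\le\liminf G(\bmu_k)$, and $\langle g_i,\mu_k^i\rangle\to\langle g_i,\mu^i\rangle$ for all $i$.
\end{lemma}

\begin{proof}
Let $u=U^T$ be as in \eqref{T}, and put $p_i:=(g_i-s_iu)^+$, $q_i:=(g_i-s_iu)^-$. Then $(s_iu)^-\le p_i\in L^1(\sigma^i)$ and $g_i+q_i=s_iu+p_i$. By Lemma~\ref{BB},
\begin{equation}\label{mass}
\sum\langle g_i,\mu^i\rangle+\sum\langle q_i,\mu^i\rangle=\kappa(T,R\bmu)+\sum\langle p_i,\mu^i\rangle,\quad\bmu\in\Ws.
\end{equation}
This proves the first assertion.

For measures dominated by $\sigma^i$, vague convergence is the same as weak$^*$ convergence of the densities in $L^\infty(\sigma^i)$. So convergent subsequences exist. Moreover, integrals of functions from $L^1(\sigma^i)$ are continuous, and integrals of nonnegative Borel functions are lower semicontinuous. The $R\bmu_k$ are bounded in $\HH$ and converge to $R\bmu$ as distributions, hence weakly in $\HH$. This gives the inequality for $G$, and shows that the right side of \eqref{mass} passes to the limit. Each term on the left is lower semicontinuous, so each of them passes to the limit too.
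\end{proof}

\subsection{Proof of Theorem~\ref{weak}}
Assume (iv). A minimizing sequence is strongly bounded. By Lemma~\ref{comp} it has vague cluster points, and all of them are solutions. This gives (i) and the compactness of the set of solutions. Strong convergence follows from \eqref{par}. If the plates are disjoint up to sets of zero capacity, then $R\bla$ determines $\bla$, so the cluster point is unique. Clearly (i) implies (ii).

Assume (iii). In $\HH\times\R$, the convex set of points $(R\bmu,\langle\bg,\bmu\rangle)$, $\bmu\in\Es$, misses the open convex set $\{(S,t):t>C+C\|S\|\}$. A separating functional must depend on $t$, because the latter set projects onto $\HH$. So there is $T\in\HH$ with $\langle\bg,\bmu\rangle-\kappa(T,R\bmu)\le C$ on $\Es$. Taking the supremum over $\bmu$ by means of (P5), we get \eqref{T} with $u=U^T$.

Finally, suppose that (iii) fails. There are then compactly supported $\bmu_k\in\Es$ with $\langle\bg,\bmu_k\rangle\ge k(1+\|R\bmu_k\|)$. The measures $\btau_k:=\bmu_k/\langle\bg,\bmu_k\rangle$ satisfy $\btau_k\le\bsi/k$ and $\|R\btau_k\|\le1/k$. Passing to a subsequence, assume that $\langle g_i,\tau_k^i\rangle\to b_i$, where $\sum b_i=1$. Fix $\brho\in\Es$, $\brho\le\bsi/2$, with nonzero compactly supported components. Put $a_i:=\langle g_i,\rho^i\rangle+tb_i$, with $t$ so large that $a_j>\langle g_j,|R\brho|\rangle$ for some $j$.

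For suitable $c_k^i\to1$ and large $k$, the measures $(c_k^i\rho^i+t\tau_k^i)_{i\in I}$ belong to $\Es(\ba)$ and are dominated by $\frac34\bsi$. In particular $\ba$ is proper. Their resultants tend to $R\brho$. Hence, for $\bpsi=\mathbf0$ and $\zeta=-R\brho$, a solution would satisfy $R\bla=R\brho$. This forces $\lambda^j\le|R\brho|$, contrary to the choice of $t$. So (ii) fails.\qed

By Theorem~\ref{nogap}, the last two sentences of Theorem~\ref{weak} also apply to Problem~\ref{Pst} whenever \eqref{T} holds and that problem is solvable. From now on we therefore discuss solvability only.

\section{On the solvability of Problem~\ref{Pst}. I}

\begin{theorem}\label{complete}
For every $\alpha\in(0,n)$ the following are equivalent.
\begin{itemize}
\item[(i)] Problem~\ref{Pst} is solvable for every admissible pair, the field not necessarily being standard.
\item[(ii)] $\Es(\ba)$ is strongly complete for every proper $\ba$.
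\item[(iii)] There is $C$ such that $\langle\bg,\bmu\rangle+\sum\|\mu^i\|\le C(1+\|R\bmu\|)$ for all $\bmu\in\Es$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (iii). Then \eqref{T} holds by Theorem~\ref{weak}, so every $\bmu\in\Ws$ has finite masses. The approximants of $\bmu$ given by Lemma~\ref{approx} converge vaguely, and by (iii) their components have bounded energy. So $\Ws=\Es$ by (P2). Now (i) follows from Theorem~\ref{weak}, and (ii) from Lemma~\ref{comp}.

Conversely, each of (i) and (ii) implies solvability for all proper $\ba$, $\bpsi=\mathbf0$ and $\zeta\in\HH$; for (ii) this is the projection theorem. Theorems~\ref{nogap} and~\ref{weak} then give \eqref{T} and the bound for $\langle\bg,\bmu\rangle$. Suppose there are $\bmu_k\in\Es$ with $\sum_i\|\mu_k^i\|\ge8^k(1+\|R\bmu_k\|)$. Take $\brho\in\Es$, $\brho\le\bsi/2$, with nonzero components, and put
\[
\bmu:=\brho+\sum_{k\ge1}4^{-k}(1+\|R\bmu_k\|)^{-1}\bmu_k\le\tfrac56\bsi.
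\]
Then $\bmu\in\Ws\setminus\Es$, and its masses form a proper vector $\ba$. It solves Problem~\ref{Pw} for $\bpsi=\mathbf0$, $\zeta=-R\bmu$. By Theorem~\ref{nogap}, Problem~\ref{Pst} is unsolvable for these data, a contradiction.
\end{proof}

\begin{corollary}\label{cor}
If \eqref{T} holds and $\kappa(\sigma^i,\sigma^j)<\infty$ whenever $s_is_j=-1$, then Problem~\ref{Pst} is solvable for every admissible pair.
\end{corollary}

\begin{proof}
For $\bmu\in\Es$ we have $\sum\|\mu^i\|^2\le\|R\bmu\|^2+\sum_{s_is_j=-1}\kappa(\sigma^i,\sigma^j)$. Together with Theorem~\ref{weak}(iii), this gives Theorem~\ref{complete}(iii).
\end{proof}

The corollary contains \cite[Theorem~6.1]{DFHSZ}. It also contains the case of \cite[Theorem~7.1]{DFHSZ} in which the closures in (H1) are disjoint, since $\inf g_i>0$ is assumed there.

\section{On the solvability of Problem~\ref{Pst}. II}

We now restrict attention to standard fields, as in \cite{DFHSZ}.

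\begin{theorem}\label{main}
If $0<\alpha\le2$, the following are equivalent.
\begin{itemize}
\item[(i)] Problem~\ref{Pst} is solvable for every admissible pair with a standard field.
\item[(ii)] It is solvable for every proper $\ba$ and every field of Case~II.
\item[(iii)] There is $\nu\in\E$ such that, with $E_i:=\{s_iU^\nu<g_i\}$,
\[
\sigma^i|_{E_i}\in\E\quad\text{and}\quad\langle g_i,\sigma^i|_{E_i}\rangle<\infty\quad\text{for all }i\in I.
\]
\item[(iv)] Condition \eqref{T} holds, and $\Es$ contains every $\bmu\in\Ws$ such that, for some $\zeta\in\E$,
\begin{equation}\label{sub}
s_iU^{R\bmu+\zeta}\le g_i\quad\mu^i\text{-a.e., for all }i\in I.
\end{equation}
\end{itemize}
For every $\alpha\in(0,n)$ we have {\rm(iv)$\Leftrightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii)}. If \eqref{T} holds and {\rm(iii)} does not, then Problem~\ref{Pst} is unsolvable for $\bff=\mathbf0$ and some proper $\ba$.
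\end{theorem}

\begin{theorem}\label{compact}
Let $0<\alpha\le2$ and let the plates be compact. Assertion {\rm(i)} of Theorem~\ref{main} holds for every constraint if and only if there is $\nu\in\E$ with
\begin{equation}\label{sep}
U^\nu\ge1\ \text{q.e.\ on }A^+,\qquad U^\nu\le-1\ \text{q.e.\ on }A^-.
\end{equation}
If there is no such $\nu$, then Problem~\ref{Pst} is unsolvable for some constraint, some proper $\ba$, and $\bff=\mathbf0$.
\end{theorem}

\begin{example}\label{spheres}
Let $\alpha=2$ and $\bg=\mathbf1$. Let $A_1=A^+$ and $A_2=A^-$ be the unit spheres centered at $e$ and $-e$, where $|e|=1$. Then (H1) and (H2) hold for every constraint. We claim that \emph{Problem~\ref{Pst} is solvable for all constraints and all admissible pairs with standard fields if and only if $n\ge5$.}

We use Kelvin's method of images. Let $\nu_k$ be $k^{2-n}$ times the harmonic measure of the ball $B(e,1)$ at $e/k$, and let $\bar\nu_k$ be its reflection in the origin. On $A_1$ we have $|kx-e|=|(k-1)x+e|$. So $U^{\nu_k}(x)$ equals $|kx-e|^{2-n}$ outside the ball and $|(k-1)x+e|^{2-n}$ inside it. For $\gamma_N:=\sum_{k\le N}(\nu_k-\bar\nu_k)$ it follows that
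\begin{equation}\label{images}
U^{\gamma_N}(x)=-U^{\gamma_N}(-x)=1-|Nx+e|^{2-n}\in[0,1),\quad x\in A_1.
\end{equation}
Also $\kappa(\nu_j,\nu_k)=k^{2-n}U^{\nu_j}(e/k)=(j+k-1)^{2-n}$. Hence $\|\gamma_N^+\|$ is bounded if and only if $\sum m^{3-n}<\infty$, that is, $n\ge5$. In that case $\nu=\lim\gamma_N$ satisfies \eqref{sep}. Conversely, \eqref{sep}, \eqref{images} and Lemma~\ref{kato} below, with $\omega=\gamma_N$ and $\eta=-\nu$, give $\|\gamma_N^+\|\le\|\nu^+\|$. The claim now follows from Theorem~\ref{compact}.

For $n=4$ the failure can be checked directly. By \eqref{images}, $\|\gamma_N-\gamma_M\|^2\le2\sum_{k>M}k^{-2}$ for $N>M$. So $\gamma_N$ converges in $\HH$ to the measure $\gamma=\sum(\nu_k-\bar\nu_k)\notin\E$, and $U^\gamma=\pm1$ q.e.\ on $A^\pm$. Take $\bsi=(2\gamma^+,2\gamma^-)$, $a_1=a_2=\pi^2/6$ and $\bff=\mathbf0$. For every $\bmu\in\Es(\ba)$ we have $\kappa(\gamma,R\bmu)=\pi^2/3=\|\gamma\|^2$, whence
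\[
G(\bmu)=\pi^2/3+\|R\bmu-\gamma\|^2>\pi^2/3.
\]
The measures $(\gamma_N^++t_N\nu_1,\gamma_N^-+t_N\bar\nu_1)$, where $t_N=\sum_{k>N}k^{-2}$, belong to $\Es(\ba)$, and their resultants tend to $\gamma$. They form a minimizing Cauchy sequence with no limit in $\Es$, and the infimum $\pi^2/3$ is not attained. All the hypotheses of \cite[Theorems~7.1, 7.3, 7.4]{DFHSZ} are satisfied here.
\end{example}

\subsection{An estimate for the positive and negative parts}

\begin{lemma}\label{kato}
Let $\alpha\le2$, let $\omega\in\HH$ be a $c$-absolutely continuous signed measure, and let $\eta\in\E$. Suppose that $z:=U^{\omega+\eta}$ satisfies $z\le0$ $\omega^+$-a.e.\ and $z\ge0$ $\omega^-$-a.e. Then $\omega\in\E$ and $\|\omega^\pm\|\le\|\eta^\mp\|$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_0^\infty$ and $\varepsilon>0$. Write $\varphi=y+r$, where $y:=\min(\varphi,z^+/\varepsilon)$ and $r:=(\varphi-z^+/\varepsilon)^+$ belong to $\D$. The function $y$ vanishes where $z\le0$, in particular $\omega^+$-a.e. By (P4) and Lemma~\ref{BB},
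\[
(z^+,y)_\D\le(z,y)_\D=\langle y,\omega+\eta\rangle\le\langle\varphi,\eta^+\rangle.
\]
Again by (P4), $(\varphi-z^+/\varepsilon,r)_\D\ge\|r\|_\D^2$. Hence
\[
(z^+,r)_\D\le\varepsilon\bigl((\varphi,r)_\D-\|r\|_\D^2\bigr)\le\varepsilon\|\varphi\|_\D^2/4.
\]
Adding and letting $\varepsilon\to0$, we get $(z^+,\varphi)_\D\le\langle\varphi,\eta^+\rangle$. By (P2), $z^+=U^{\eta^+}-U^{\theta_1}$ for some $\theta_1\in\E^+$. Since $U^{\theta_1}\le U^{\eta^+}$ q.e., we have $\|\theta_1\|^2\le\kappa(\eta^+,\theta_1)$, so $\|\theta_1\|\le\|\eta^+\|$. In the same way $z^-=U^{\eta^-}-U^{\theta_2}$, with $\theta_2\in\E^+$ and $\|\theta_2\|\le\|\eta^-\|$. Subtraction gives $\omega=\theta_2-\theta_1$. Therefore $\omega^+\le\theta_2$ and $\omega^-\le\theta_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The implication (i)$\Rightarrow$(ii) is trivial. By Theorems~\ref{nogap} and~\ref{weak}, each of (i) and (ii) implies \eqref{T}.

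(iv)$\Rightarrow$(i). Let $\bla$ solve Problem~\ref{Pw}. Write $\bla=\bla_0+\bla_1$, where $\bla_0$ retains exactly the components of finite energy. By Lemma~\ref{EL}(a) and $\psi_i\ge0$, for large $w$ the measure $\bla_1/w$ satisfies \eqref{sub} with $(R\bla_0+\zeta)/w$ in place of $\zeta$. So $\bla\in\Es$.

(i)$\Rightarrow$(iv). Let $\bmu$ and $\zeta$ satisfy \eqref{sub}, and put $u:=\frac12U^{R\bmu+\zeta}$. Choose $\brho\in\Es$, $\brho\le\bsi/4$, with nonzero components carried by a bounded set on which $u$ is bounded. The masses of $\bla:=\bmu/2+\brho$ form a proper vector $\ba$, and $s_iu\le wg_i$ $\lambda^i$-a.e.\ for some $w>0$. By Lemma~\ref{BB}, $u\in L^1(\lambda^i)$. For the standard field
\[
f_i:=(wg_i-s_iu)^++s_iU^{\zeta/2-R\brho}
\]
we thus have $G(\bla)<\infty$ and $W_i=\max(s_iu,wg_i)$. By Lemma~\ref{EL}(b), $\bla$ solves Problem~\ref{Pw}. Now (i) and Theorem~\ref{nogap} give $\bla\in\Es$, hence $\bmu\in\Es$.

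Next we assume \eqref{T} and solvability for $\bff=\mathbf0$ and all proper $\ba$, and derive (iii). This proves both (ii)$\Rightarrow$(iii) and the last assertion of the theorem. By Lemma~\ref{comp}, for $\varepsilon>0$ the functional
\[
J_\varepsilon(\bmu):=\|R\bmu\|^2-2\varepsilon\sum\langle g_i,\mu^i\rangle^{1/2}
\]
attains its minimum over $\Ws$ at some $\bla_\varepsilon$. Since $J_\varepsilon(\bla_\varepsilon)\le0$, the same lemma shows that $R\bla_\varepsilon\to0$ as $\varepsilon\to0$. All vague cluster points therefore vanish, and the masses of $\bla_\varepsilon$ tend to $0$. Fix $\varepsilon$ so small that $\bla:=\bla_\varepsilon$ satisfies $a_i:=\langle g_i,\lambda^i\rangle<\langle g_i,\sigma^i\rangle$ for all $i$.

Add $t\tau$ to $\lambda^i$, where $0\ne\tau\le\sigma^i-\lambda^i$ belongs to $\E^+$ and has compact support. If $a_i$ were $0$, this would decrease $J_\varepsilon$ for small $t>0$. So $\ba$ is proper. Differentiation at $t=0$ and (P5) now give
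\[
s_iU^{R\bla}\ge w_ig_i\quad(\sigma^i-\lambda^i)\text{-a.e.},\qquad w_i:=\varepsilon/(2\sqrt{a_i})>0.
\]
Clearly $\bla$ solves Problem~\ref{Pw} for $(\ba,\mathbf0)$, so $\bla\in\Es$ by Theorem~\ref{nogap}. For $\nu:=R\bla/\min_iw_i$ we obtain $\sigma^i|_{E_i}\le\lambda^i$, and (iii) follows.

(iii)$\Rightarrow$(iv) for $\alpha\le2$. Condition \eqref{T} holds with $u=U^\nu$, because $g_i$ and $U^\nu$ are integrable with respect to $\sigma^i|_{E_i}$. Let $\bmu$ and $\zeta$ satisfy \eqref{sub}. The traces $\mu_0^i:=\mu^i|_{E_i}$ have finite energy, and $s_iU^\nu\ge g_i$ outside $E_i$. Hence Lemma~\ref{kato} applies to $\omega:=R(\bmu-\bmu_0)$ and $\eta:=R\bmu_0+\zeta-\nu$. It gives $\omega\in\E$, so $\bmu\in\Es$.\qed

\subsection{Proof of Theorem~\ref{compact}}
If \eqref{sep} holds, a multiple of $\nu$ satisfies Theorem~\ref{main}(iii) for every constraint. Suppose that it holds for no $\nu$. Let $V_j$ be the open $1/j$-neighborhood of $A^+\cap A^-$, and put $K_j^\pm:=A^\pm\setminus V_j$. These compact sets are disjoint, and $c(V_j)\to0$.

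We recall the condenser measure of Beurling and Deny \cite{BD}. Let $U^{\gamma_j}$ have least norm among the $u\in\D$ with $\pm u\ge1$ q.e.\ on $K_j^\pm$. By (P4), $|U^{\gamma_j}|\le1$. Variation by test functions shows that $\gamma_j\ge0$ off $K_j^-$ and $\gamma_j\le0$ off $K_j^+$. So $\gamma_j$ is a measure with $S(\gamma_j^\pm)\subset K_j^\pm$, and $\gamma_j\in\E$ by (P2) and (P3). Put $q_j:=|\gamma_j|(\R^n)=\|\gamma_j\|^2$ and $b_j:=\|\gamma_j\|_*$.

If $(b_j)$ had a bounded subsequence, the $\gamma_j^\pm$ would have weak limits in $\E^+$ along a further subsequence. Their difference $\nu$ would satisfy $\kappa(\nu,\tau)=\pm\tau(\R^n)$ for all $\tau\in\E^+$ carried by some $K_l^\pm$, and hence \eqref{sep}. So $b_j\to\infty$.

For fixed $l$, take $\varphi\in C_0^\infty$ with $\pm\varphi\ge0$ on $A^\pm$ and $\varphi=\pm1$ on $K_l^\pm$. Then
\[
q_j\le\langle\varphi,\gamma_j\rangle+|\gamma_j|(V_l)\le\|\varphi\|_\D\,q_j^{1/2}+c(V_l)^{1/2}b_j.
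\]
It follows that $q_j/b_j\to0$. Passing to a subsequence, assume that $b_j\ge4^j(1+q_j)$, and put $\omega:=\sum_{j\ge1}2^{-j}(1+q_j)^{-1}\gamma_j$. This is a bounded $c$-absolutely continuous measure in $\HH$, with $|U^\omega|\le1$ and $\omega^\pm$ carried by $A^\pm$. There is no cancellation in the sum, so $\omega\notin\E$.

Distribute $\omega^\pm$ among the plates to get $\bmu$ with $R\bmu=\omega$, and take any constraint $\bsi\ge\bmu$. Condition \eqref{T} holds with $u=0$. A small positive multiple of $\bmu$ satisfies \eqref{sub} with $\zeta=0$ but is not in $\Es$. Thus (iv), and hence (iii), of Theorem~\ref{main} fails. The last assertion of that theorem completes the proof.\qed

\section{On the sharpness of Theorems~\ref{main} and~\ref{compact}}

Neither theorem extends beyond $\alpha=2$, even under (H1) and (H2).

\begin{theorem}\label{sharp}
Let $2<\alpha<n$ and $\bg=\mathbf1$. There are compact plates $A_1=A^+$, $A_2=A^-$ with $A_1\cap A_2\subset\{0\}$ that satisfy \eqref{sep}, and a bounded constraint with $S(\sigma^i)=A_i$, such that Problem~\ref{Pst} is unsolvable for some proper $\ba$ and some field of Case~II.
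\end{theorem}

We first show that the estimate of Lemma~\ref{kato} fails with any constant.

\begin{lemma}\label{cell}
Let $\alpha>2$. For every $k\in\mathbb N$ there are compactly supported $\omega_k,\eta_k\in\E$ such that $S(\omega_k^+)\cap S(\omega_k^-)=\varnothing$,
\[
\pm U^{\omega_k+\eta_k}\le0\quad\omega_k^\pm\text{-a.e.},\qquad\|\omega_k\|_*\ge k,\qquad\|\omega_k\|+\|\eta_k\|_*\le2^{-k}.
\]
\end{lemma}

\begin{proof}
Let $\eta_0$ be Lebesgue measure on the open unit ball $B$. Let $\rho_m$ minimize $\|\eta_0+\rho\|$ over the signed measures $\rho$ on $\{1\le|x|\le m\}$ with Lebesgue density bounded by $m$ in absolute value. This class is convex and weakly compact. So $\rho_m$ exists and is unique, and hence is rotation invariant. Comparison with $0$ and with $\rho_m-t\rho_m|_E$, for Borel sets $E$ and $0<t<1$, gives
\begin{equation}\label{sign}
\|\eta_0+\rho_m\|\le\|\eta_0\|,\qquad\pm U^{\eta_0+\rho_m}\le0\quad\rho_m^\pm\text{-a.e.}
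\end{equation}
The union of these classes is a linear space $L$, and $\eta_0+\rho_m$ converges to the component $\theta$ of $\eta_0$ orthogonal to $L$. Thus $z:=U^\theta$ vanishes a.e.\ outside $B$, while $\theta=\eta_0$ in $B$.

We claim that $\|\rho_m\|_*\to\infty$. Otherwise $\theta$ is a rotation invariant measure in $\E$. Then $|\theta|(B(x,r))=O(r^{n-1})$ as $r\to0$, locally uniformly in $x$, and so
\[
\int_{B(x,r)}|x-y|^{\alpha-n-1}\,d|\theta|(y)=O(r^{\alpha-2}).
\]
Since $\alpha>2$, it follows that $z\in C^1(\R^n)$. In particular $z$ and $\nabla z$ vanish outside $B$. We now use a dilation argument of Pohozaev type. For $J(t):=\int z(tx)\,d\theta(x)$,
\[
J'(1)=\int_Bx\cdot\nabla z\,dx=-n\int_Bz\,dx=-nJ(1).
\]
On the other hand, the homogeneity of the kernel gives $J(t)=t^{\alpha-n}J(1/t)$, so $2J'(1)=(\alpha-n)J(1)$. Hence $\|\theta\|^2=J(1)=0$, a contradiction.

Let $\omega$ be the trace of $\rho_m$ on the union of two compact sets, on which its density is positive and negative respectively, chosen so that $\|\rho_m-\omega\|_*\le1$. Put $\eta:=\eta_0+\rho_m-\omega$. By \eqref{sign}, the sign condition holds and $\|\omega\|+\|\eta\|_*$ is bounded independently of $m$, whereas $\|\omega\|_*\to\infty$. It remains to multiply by a small constant and take $m$ large.
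\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}
Take $\omega_k,\eta_k$ from Lemma~\ref{cell}, and $\varphi_k=U^{\nu_k}\in C_0^\infty$ with $\varphi_k=\pm1$ on $S(\omega_k^\pm)$. Let $B_k:=B(2^{-k}e,2^{-k-3})$, $k\ge1$, where $|e|=1$; these balls are disjoint. Transport $\omega_k,\eta_k,\varphi_k$ by the map $x\mapsto2^{-k}e+r_kx$, and multiply $\omega_k,\eta_k$ by $r_k^{(n-\alpha)/2}$. The conclusions of Lemma~\ref{cell} are preserved, while $\|\nu_k\|_*$ and the total variations of $\omega_k,\eta_k$ are multiplied by $r_k^{(n-\alpha)/2}$. For small $r_k$, therefore, $\omega_k,\eta_k,\varphi_k$ are supported in $B_k$, and
\[
\|\nu_k\|_*+|\omega_k|(\R^n)\le2^{-k},\qquad|U^{\omega_k+\eta_k}|\le2^{-k}\ \text{outside }B_k.
\]
Then $\omega:=\sum_{k\ge1}\omega_k$ is a bounded measure in $\HH\setminus\E$, so both its parts are nonzero, and $\eta:=\sum_{k\ge1}\eta_k\in\E$. The potential $z:=U^{\omega+\eta}$ satisfies $\pm z\le1$ $\omega^\pm$-a.e., and $|z|\le1$ q.e.\ outside the unit ball.

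Choose disjoint closed balls $D_1,D_2$ outside the closed unit ball. Choose $\varphi_0=U^{\nu_0}\in C_0^\infty$ equal to $1$ on $D_1$, to $-1$ on $D_2$, and to $0$ on the unit ball. Put
\[
\bla:=(\omega^+,\omega^-),\quad\sigma^i:=\lambda^i+1_{D_i}\,dx,\quad A_i:=S(\sigma^i),\quad a_i:=\lambda^i(\R^n).
\]
Then $A_1\cap A_2\subset\{0\}$, the vector $\ba$ is proper, and $\nu:=\sum_{k\ge0}\nu_k\in\E$ satisfies \eqref{sep}. For $\bpsi=\mathbf0$ and $\zeta:=\eta+2\nu_0\in\E$ we have $W_i=s_i(z+2\varphi_0)$. Thus $W_i\le1$ $\lambda^i$-a.e.\ and $W_i\ge1$ q.e.\ on $D_i$. By Lemma~\ref{EL}(b), $\bla$ solves Problem~\ref{Pw}. Since $R\bla=\omega\notin\E$, Theorem~\ref{nogap} shows that Problem~\ref{Pst} has no solution.\qed

\end{document}
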